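\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{{\rm e}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{Random Currents, Ideal Bose Gases, and the Exponents of Closed Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relations $\eta=2-D$ and $\gamma=1/\sigma$, which would let the distribution of closed strings fix the magnetic critical exponents, are known to fail for the worldlines of interacting systems. They are established here for the closed strings formed by superposing two independent Ising loop gases. On any graph and at any temperature, the size distribution of these strings is bounded from both sides in terms of the ideal Bose gas having the same correlation function. The Fisher exponent is shown to be $\tau=1+d/(2-\eta)$ whenever $\eta$ exists, with no hyperscaling assumption. For nearest-neighbor couplings, the string tension vanishes as the inverse susceptibility, up to logarithms, in $d=2$ and $d\geq4$. In $d=3$ the two exponents agree provided Fisher's scaling law holds.
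\end{abstract}
\maketitle

\section{Introduction}
Since the work of Onsager and Feynman on liquid helium \cite{OF}, phase transitions have been pictured as the proliferation of closed strings. Schakel \cite{Schakel} gave this picture a quantitative form. He wrote the density of strings of size $s$ as
\begin{equation}
l_s\propto s^{-\tau}\e^{-\theta s},\qquad \theta\propto(T-T_{\rm c})^{1/\sigma},
\end{equation}
and assumed that an interacting system behaves as an ideal Bose gas with the spectrum of its critical excitation. This led to
\begin{align}
\label{six}
D&=\frac{d}{\tau-1}, & \eta&=2-D, & \gamma&=\frac1\sigma,\nonumber\\
\nu&=\frac{\tau-1}{d\sigma}, & \beta&=\frac{\tau-2}{2\sigma}, & \alpha&=2-\frac{\tau-1}{\sigma},
\end{align}
with $D$ the fractal dimension of the strings. The second and third relations were also proposed for vortex loops \cite{Sudbo}.

For ordinary worldlines these two relations turned out to be wrong. Prokof'ev and Svistunov \cite{PS} found $\eta=2-D-\vartheta$, with $\vartheta$ a further exponent belonging to open strings, and concluded that closed loops do not give access to $\eta$. The resulting three-exponent description was developed in Refs.~\cite{JS,JNS}. The worldlines of the planar Ising model, for instance, have $D=11/8$ and $\sigma=8/11$, whereas Eq.~(\ref{six}) requires $7/4$ and $4/7$.

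We show that the Ising model nevertheless has closed strings for which two exponents suffice. They arise when two independent loop configurations are superposed and loops that touch are joined. Let $Q(n)$ be the fraction of sites in strings of at least $n$ sites, and define $\tau$ by $Q(n)=n^{2-\tau+o(1)}$ at $T_{\rm c}$. We prove the following.

(i) For every Ising ferromagnet, the ideal-gas assumption holds in the form of two inequalities without adjustable constants, Eq.~(\ref{sandwich}).

(ii) If the critical correlation function is $|x|^{-(d-2+\eta)+o(1)}$ with $0<2-\eta<d$, then $\tau=1+d/(2-\eta)$. For the nearest-neighbor model in $d=3$, $Q(n)$ is determined up to constants even if $\eta$ is not assumed to exist, Eq.~(\ref{three}).

(iii) For nearest-neighbor couplings, the tension $\theta$ exists and obeys Eq.~(\ref{tension}). This gives $\gamma=1/\sigma$ in $d=2$ and $d\geq4$, and in $d=3$ if Fisher's law $\gamma=(2-\eta)\nu$ holds.

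The strings themselves are well known as the clusters of the sourceless double random current \cite{GHS,Aizenman}. They percolate precisely in the ordered phase \cite{ADS,GPPS}. Their planar scaling limit has been identified \cite{DLQ}, and the tail of their radius is known for $d\geq4$ \cite{EGPS}. Scaling relations for the different, Fortuin-Kasteleyn clusters in $d=3$ were recently proved in Ref.~\cite{LMX}.

It is classical that two sites share a string with probability equal to their squared spin correlation. This suggests $D=2-\eta$, but it cannot distinguish a few heavy strings from many thin ones. The new ingredient that does so is the matrix inequality (\ref{resolvent}).

Section~\ref{sec:review} collects the facts about random currents that we need. The comparison with the ideal gas is derived in Sec.~\ref{sec:ideal}, and exponential bounds in Sec.~\ref{sec:layers}. These yield $\tau$ and $D$ in Sec.~\ref{sec:tau} and the tension in Sec.~\ref{sec:tension}. Specific models are treated in Sec.~\ref{sec:models}, and Sec.~\ref{sec:concl} concludes.

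\section{Review of Random Currents}
\label{sec:review}
Take spins $\phi_x=\pm1$ on a finite set $V$ with Boltzmann weight $\exp(\sum J_{xy}\phi_x\phi_y)$. The sum runs over bonds, and the couplings $J_{xy}\geq0$ include the inverse temperature. Write $\phi_A=\prod_{x\in A}\phi_x$, and let $G$ be the positive definite matrix $G(x,y)=\langle\phi_x\phi_y\rangle$. For $U\subset V$, let $G_U$ be this matrix for the model restricted to $U$, with vanishing rows and columns outside $U$.

By Griffiths' inequalities \cite{Griffiths}, correlations are nonnegative, increase with every coupling, and satisfy $G(x,y)\geq G(x,z)G(z,y)$. In particular,
\begin{equation}
\label{mono}
0\leq G_U(x,y)\leq G(x,y).
\end{equation}
By the inequalities of Lebowitz and Newman \cite{LN}, every correlation is at most the sum over pairings that Wick's theorem would give.

A current $m$ places $m_{xy}=0,1,2,\dots$ lines on each bond and has weight $W(m)=\prod J_{xy}^{m_{xy}}/m_{xy}!$. Its sources $\partial m$ are the sites where an odd number of lines end. With $Z_V=\sum_{\partial m=\emptyset}W(m)$, one has $\langle\phi_A\rangle=Z_V^{-1}\sum_{\partial m=A}W(m)$. For two currents define
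\begin{equation}
[f]_{A,A'}=\frac1{Z_V^2}\sum_{\substack{\partial m=A\\ \partial m'=A'}}W(m)W(m')f(m+m').
\end{equation}
The sourceless case is a probability measure, denoted by $\Pp$, with expectation $\E$.

A \emph{string} is a connected component of $m+m'$, an isolated site counting as a string. Without sources, every site has even degree, so each string can be traced as one closed curve. We write $\cC_x$ for the set of sites of the string through $x$ and call $|\cC_x|$ its size.

The switching lemma \cite{GHS,Aizenman} states that
\begin{equation}
[f]_{A,A'}=[f\,{\bf 1}_{{\cal F}(A')}]_{A\triangle A',\emptyset},
\end{equation}
where $\triangle$ is the symmetric difference and ${\cal F}(A')$ is the event that each string contains an even number of sites of $A'$. With the abbreviation $xy=\{x\}\triangle\{y\}$, it gives
\begin{gather}
\label{even}
\Pp[{\cal F}(A)]=\langle\phi_A\rangle^2,\qquad \Pp(y\in\cC_x)=G(x,y)^2,\\
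\label{visit}
[f\,{\bf 1}_{z\in\cC_x}]_{xy,\emptyset}=[f]_{xz,zy}.
\end{gather}

Now mark some sites, and let $U$ be the union of the strings carrying no mark. Once the marked strings and their currents are fixed, no line joins them to $U$, and the currents inside $U$ are constrained only by their sources. Summing over the latter gives
\begin{align}
\label{factor}
[{\bf 1}_{x,y\in U}]_{xy,\emptyset}&=\E\,G_U(x,y),\nonumber\\
[{\bf 1}_{x,y,z,t\in U}]_{xy,zt}&=\E\,G_U(x,y)G_U(z,t).
\end{align}

Two standard consequences will be used (compare Refs.~\cite{Simon,ADC}). First mark a set $S$. The weight with which the string from $x$ to $y$ visits $z$ is $G(x,z)G(z,y)$ by Eq.~(\ref{visit}), and $U\subset V\setminus S$. Hence
\begin{equation}
\label{remove}
G(x,y)-G_{V\setminus S}(x,y)\leq\sum_{z\in S}G(x,z)G(z,y).
\end{equation}
Next mark only $z$, so that $\E[G(x,y)-G_U(x,y)]=G(x,z)G(z,y)$. Then
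\begin{align}
\label{triangle}
\Pp(y,z\in\cC_x)&=\E[G(x,y)^2-G_U(x,y)^2]\nonumber\\
&\leq2\,G(x,y)G(x,z)G(z,y).
\end{align}

On $\mathbb{Z}^d$ we take translation-invariant, summable couplings and let $V$ be a growing cube. Then $G(x,y)$ increases to a limit $G(x-y)$. We set
\begin{equation}
\chi=\sum_xG(x),\qquad B=\sum_xG(x)^2,
\end{equation}
and measure distances in the maximum norm. Positive constants $c,C$ may change from line to line.

A finite set $S$ is a string with probability $W_S(Z_{V\setminus S}/Z_V)^2$, where $W_S$ is the total weight of sourceless pairs of currents on $S$ that connect it. The ratio $Z_V/Z_{V\setminus S}$ is the average of the Boltzmann factor of the bonds touching $S$, taken in the model without these bonds. Expanding the factor, one sees from Griffiths' inequalities that the ratio increases with $V$. Thus $\rho(S)=\lim Z_{V\setminus S}/Z_V$ exists. Removing two disjoint sets in succession shows in the same way that
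\begin{equation}
\label{super}
\rho(S\cup S')\geq\rho(S)\rho(S').
\end{equation}
The string distribution is $l_s=\sum_SW_S\rho(S)^2$, summed over sets of $s$ sites modulo translations.

Finally, let $o$ be a uniformly chosen site of $V$, and put $\cC=\cC_o$ and $s=|\cC|$. By dominated convergence,
\begin{equation}
Q(n)=\lim_V\Pp(s\geq n)=1-\sum_{s<n}s\,l_s .
\end{equation}
All estimates below are made in finite $V$, with the limit taken last.

\section{Comparison with Ideal Bose Gases}
\label{sec:ideal}
Mark each site independently with probability $1-\e^{-h}$, as with the ghost field of percolation theory, and include this average in $\E$. A string of size $s$ then escapes marking with probability $\e^{-hs}$. Consider the matrix $M_h=\E\,G_U$. By Eq.~(\ref{factor}),
\begin{equation}
M_h(x,y)=[\e^{-h|\cC_x|}]_{xy,\emptyset},\qquad M_0=G.
\end{equation}
Differentiation brings down $|\cC_x|=\sum_z{\bf 1}_{z\in\cC_x}$, so Eq.~(\ref{visit}) gives
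\begin{equation}
-\partial_hM_h(x,y)=\sum_z[\e^{-h|\cC_x|}]_{xz,zy}.
\end{equation}
On the right, $x$, $y$, and $z$ lie on one string, and the exponential is the probability that all three belong to $U$. The second line of Eq.~(\ref{factor}) therefore yields the exact equation
\begin{equation}
\label{riccati}
-\partial_hM_h=\E\,G_U^2=M_h^2+\E\,(G_U-M_h)^2,
\end{equation}
where the squares are matrix products. (An equation of the same form governs covariances in Eldan's stochastic localization \cite{Eldan}.)

Write $\preceq$ for the order of quadratic forms. The last term in Eq.~(\ref{riccati}) is $\succeq0$. The matrix $M_h$ is positive definite, since every $G_U\succeq0$ and $U=V$ has positive probability. It follows that $\partial_hM_h^{-1}=-M_h^{-1}(\partial_hM_h)M_h^{-1}\succeq1$. Integrating and inverting, we obtain
\begin{equation}
\label{resolvent}
M_h\preceq(G^{-1}+h)^{-1}.
\end{equation}
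The right side is the propagator of an ideal gas whose chemical potential has been lowered by $h$.

Closed strings are related to $M_h$ through Eqs.~(\ref{visit}), (\ref{factor}), and (\ref{mono}):
\begin{align}
\label{diag}
\E\,\e^{-h|\cC_x|}&=M_h(x,x),\\
\label{closed}
\E[{\bf 1}_{y\in\cC_x}\e^{-h|\cC_x|}]&=\E[G_U(x,y)^2]\nonumber\\
&\leq G(x,y)M_h(x,y).
\end{align}

Let $E_k$ be the eigenvalues of $G^{-1}$. On a periodic lattice they form the exact spectrum $1/\tilde G(k)$. The ideal Bose gas with this spectrum, with the winding number $w$ treated as continuous, has the loop distribution
\begin{equation}
l^0(w)=\frac1{w|V|}\sum_k\e^{-wE_k}.
\end{equation}
We compare the two systems through $F(h)=\E(1-\e^{-hs})$ and its ideal counterpart
\begin{align}
F_0(h)&=\int_0^\infty{\rm d}w\,w\,l^0(w)(1-\e^{-hw})\nonumber\\
&=\frac1{|V|}\sum_k\frac{h}{E_k(E_k+h)}.
\end{align}
Equation~(\ref{diag}) gives $|V|F=\Tr(G-M_h)$. Summing Eq.~(\ref{closed}) over $x$ and $y$ gives $|V|F'\leq\Tr GM_h$. Because $G\succeq0$, the bound (\ref{resolvent}) may be inserted in both traces. The outcome, for every ferromagnet and every $h>0$, is
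\begin{equation}
\label{sandwich}
hF'(h)\leq F_0(h)\leq F(h).
\end{equation}
Thus $F$ lies between $F_0(h)$ and $\int_0^hF_0(u)\,{\rm d}u/u$. If $F_0$ behaves as a positive power of $h$, these bounds differ only by a constant factor.

A real-space form is more convenient for what follows. Applied to a constant vector, Eq.~(\ref{resolvent}) gives $\sum_{x,y}M_h(x,y)\leq|V|/h$. With $h=1/n$, Eq.~(\ref{closed}) then implies
\begin{equation}
\label{key}
\sum_x\frac{\Pp(o+x\in\cC,\ s\leq n)}{G(x)}\leq\e\,n,
\end{equation}
terms with $G(x)=0$ being omitted. Without the restriction on $s$, the sum would tend to $\chi$. Strings of at most $n$ sites can therefore account for no more than $\e n$ of the susceptibility.

\section{Coupled Layers}
\label{sec:layers}
We also need to know that a string rarely places too many sites in a given region. Fix a site $x_0$ and a set $\Lambda\subset V$, and choose numbers
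\begin{equation}
a\geq\max_{x\in\Lambda}\sum_{y\in\Lambda}G(x,y),\quad
b\geq\max_{z\in V}\sum_{x\in\Lambda}G(x,z)^2 .
\end{equation}
The restriction $\Gamma$ of the matrix $G$ to $\Lambda$ has norm at most $a$. Throughout this section $0\leq h\leq1/(2a)$.

For two independent copies $\phi,\phi'$ of the model on $U$, let
\begin{equation}
Y_U=\Big\langle\exp\Big(h\sum_{x\in\Lambda\cap U}\phi_x\phi'_x\Big)\Big\rangle .
\end{equation}
By Eq.~(\ref{even}), the field $\phi_x\phi'_x$ has the same moments as independent random signs attached to the strings. Hence $Y_U$ is the average of the product of $\cosh(h|S\cap\Lambda|)$ over all strings $S$. Conditioning on the string through $x_0$, we find
\begin{equation}
\label{Y}
Y_V=\E\big[\cosh(h|\cC_{x_0}\cap\Lambda|)\,Y_{V\setminus\cC_{x_0}}\big],\qquad Y_U\geq1.
\end{equation}

On the other hand, $\partial_h\ln Y_U$ is the sum of $\langle\phi_x\phi'_x\rangle$ over $x\in\Lambda\cap U$ in a ferromagnet of two layers, coupled with strength $h$ on $\Lambda$. Let $\cG_h$ be the correlation matrix of this ferromagnet for $U=V$. Let $\Pi$ be the matrix that exchanges the layers on $\Lambda$ and vanishes elsewhere. Lebowitz' inequality reads $\partial_h\cG_h\leq\cG_h\Pi\cG_h$, entry by entry. The right side increases with each entry, so $\cG_h$ is bounded entrywise by the solution of the corresponding equation:
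\begin{equation}
\label{series}
\cG_h\leq\sum_{j\geq0}h^j\cG_0(\Pi\cG_0)^j.
\end{equation}
Even terms connect sites in the same layer, and odd terms sites in different layers. Consequently,
\begin{equation}
\label{Yone}
\partial_h\ln Y_V\leq\Tr\frac{h\Gamma^2}{1-h^2\Gamma^2}\leq\frac43hb|\Lambda|.
\end{equation}

Next apply Eq.~(\ref{remove}) to the coupled layers, removing both copies of a set $S$. Let $v_z$ be the vector $G(x,z)$, $x\in\Lambda$, so that $|v_z|^2\leq b$. Each of the two copies of $z\in S$ contributes the product of an even and an odd part of Eq.~(\ref{series}). Thus
\begin{align}
\label{Ytwo}
\partial_h\ln\frac{Y_V}{Y_{V\setminus S}}
&\leq2\sum_{z\in S}v_z\cdot\frac{h\Gamma}{(1-h^2\Gamma^2)^2}\,v_z\nonumber\\
&\leq\frac{32}{9}hab|S|.
\end{align}
We integrate Eqs.~(\ref{Yone}) and (\ref{Ytwo}) from $h=0$ and insert them in Eq.~(\ref{Y}), with the results
\begin{gather}
\label{expone}
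\E\exp(h|\cC_{x_0}\cap\Lambda|)\leq2\exp(h^2b|\Lambda|),\\
\label{exptwo}
\E\exp\big(h|\cC_{x_0}\cap\Lambda|-2h^2ab|\cC_{x_0}|\big)\leq2 .
\end{gather}
The first is efficient below the upper critical dimension, the second above it.

\section{Fisher Exponent and Fractal Dimension}
\label{sec:tau}
Suppose that $G(x)\leq g(|x|)$, where $g$ is nonincreasing, is constant on $[0,1]$, and satisfies
\begin{equation}
\label{regular}
c\,(r/R)^q\leq g(R)/g(r)\leq C\,(r/R)^p
\end{equation}
for $1\leq r\leq R$, with $0<p\leq q<d$. The main example is $g\propto r^{D-d}$, where for now $D$ merely abbreviates $2-\eta$. Let $r_n$ be the smallest positive integer with $r_n^dg(r_n)\geq n$. By Eq.~(\ref{regular}), $r_n^dg(r_n)\asymp n$, where $\asymp$ denotes equality up to bounded factors. Moreover, $g(r_{2^jn})/g(r_n)$ decays geometrically in $j$, uniformly in $n$.

Let $X_r$ be the number of sites of $\cC$ within distance $r$ of $o$. Keeping only the terms with $|x|>r$ in Eq.~(\ref{key}) gives
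\begin{equation}
\label{far}
\E[(s-X_r){\bf 1}_{s\leq n}]\leq\e\,n\,g(r).
\end{equation}

We first bound $Q$ from below. Assume $G(x)\geq\epsilon g(|x|)$ on the shell $r<|x|\leq2r$, and let $X=X_{2r}-X_r$. For large $V$, Eq.~(\ref{even}) gives $\E X\geq c\epsilon^2r^dg(r)^2$. Since $\sum_{|x|\leq4r}G(x)\leq Cr^dg(r)$, Eq.~(\ref{triangle}) gives $\E X^2\leq Cr^{2d}g(r)^3$.

Take $n$ to be a small multiple of $\epsilon^2r^dg(r)$. By Eq.~(\ref{far}), strings with $s\leq n$ then supply at most half of $\E X$. The Cauchy-Schwarz inequality gives $\Pp(s>n)\geq(\E X)^2/(4\E X^2)$, that is,
\begin{equation}
\label{lower}
Q\big(c\epsilon^2r^dg(r)\big)\geq c\epsilon^4g(r).
\end{equation}

For the upper bound, note that a string with $s\geq n$ has at least $n/2$ sites either beyond or within distance $r$ of $o$. Markov's inequality and Eq.~(\ref{far}) give
\begin{equation}
\label{split}
\Pp(n\leq s<2n)\leq4\e\,g(r)+\Pp(X_r\geq n/2,\ s<2n).
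\end{equation}
If $q<2d/3$, Eq.~(\ref{triangle}) implies
\begin{equation}
\label{second}
\E X_r^2\leq Cr^{2d}g(r)^3.
\end{equation}
Indeed, a triangle of diameter of order $t$ has two sides of that order. Such triangles contribute at most $Ct^{2d}g(t)^3$, and the sum over dyadic $t$ is dominated by its largest scale. With $r=r_n$, both terms in Eq.~(\ref{split}) are then at most $Cg(r_n)$. Summing over $n,2n,4n,\dots$ gives $Q(n)\leq Cg(r_n)$.

For pure powers this covers $d<3D$. If instead $d\geq3D$, then $B$ is bounded. We use Eq.~(\ref{exptwo}) with $\Lambda$ the part of $V$ within distance $r$ of $o$, and with $a=Cr^D$, $b=B$, $h=1/(16ab)$. The last term of Eq.~(\ref{split}) is then at most $2\exp[-n/(64ab)]$. Choosing $r^D$ to be a small multiple of $n/\ln n$ makes this negligible, and the dyadic sum gives
\begin{equation}
\label{high}
Q(n)\leq C(n/\ln n)^{1-d/D}.
\end{equation}

To collect the results, let $G(x)\asymp g(|x|)$, and take $r$ a large multiple of $r_n$ in Eq.~(\ref{lower}). For $q<2d/3$ we have shown
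\begin{equation}
\label{tail}
Q(n)\asymp g(r_n).
\end{equation}
If the lower bound on $G$ holds only up to a distance $\xi$, as expected above $T_{\rm c}$, Eq.~(\ref{tail}) holds for $r_n\leq c\xi$. For pure powers it reads $Q(n)\asymp n^{1-d/D}$. When $d\geq3D$ the lower bound is unchanged, and the upper one is Eq.~(\ref{high}).

If one knows only that $G(x)=|x|^{D-d+o(1)}$, the same bounds apply with $g\propto r^{D-d+\delta}$ and $\epsilon=r^{-2\delta}$, for every small $\delta>0$. Hence
\begin{equation}
\label{tau}
\tau=1+\frac{d}{2-\eta}
\end{equation}
whenever $\eta$ exists and $0<2-\eta<d$.

It remains to identify $D$ as a fractal dimension, which we do when Eq.~(\ref{tail}) holds for all $n$. Let $\Delta$ be the distance from $o$ to a uniformly chosen site of $\cC$. Equation~(\ref{far}) gives, for any $K>1$ and $V\to\mathbb{Z}^d$,
\begin{equation}
\Pp(\Delta>R\mid s\geq n)\leq\frac{Q(Kn)+\e Kg(R)}{Q(n)}.
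\end{equation}
This is small, uniformly in $n$, if first $K$ and then $R/r_n$ is taken large. For $1\leq r\leq r_n$, the Cauchy-Schwarz inequality and Eq.~(\ref{second}) give
\begin{equation}
\Pp(\Delta\leq r\mid s\geq n)\leq\Big[\frac{\E X_r^2}{n^2Q(n)}\Big]^{1/2}
\leq C\Big(\frac r{r_n}\Big)^{d-3q/2}.
\end{equation}
A string conditioned on $s\geq n$ thus typically has of order $n$ sites, at mutual distances of order $r_n$. For pure powers $r_n\asymp n^{1/D}$, so its fractal dimension is $D=2-\eta$.

\section{String Tension}
\label{sec:tension}
We now take a nearest-neighbor coupling $J$ in $d\geq2$, with $T$ above and sufficiently close to $T_{\rm c}$. Constants depend only on $d$. Let $\xi$ be the exponential decay length of $G$ along an axis. It is finite \cite{ABF}, diverges at $T_{\rm c}$, and obeys $\xi\leq C\chi$ \cite{Simon}. Griffiths' inequality makes $G$ supermultiplicative along an axis. Combined with reflection symmetry, it also gives $G(x)^2\leq G(2|x|{\bf e}_1)$. Therefore
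\begin{equation}
\label{decay}
G(x)\leq\e^{-|x|/\xi}.
\end{equation}

The tension exists by the concatenation argument familiar from percolation \cite{KS}. Order sites lexicographically, with the first coordinate most significant. Translate a string $S'$ so that its first site is the last site of a string $S$ shifted by ${\bf e}_1$. Join these two sites by two lines of the first current, which have weight $J^2/2$. The strings are disjoint and, given their sizes, can be recovered from the union. Equation~(\ref{super}) gives $l_{s+s'}\geq\frac12J^2l_sl_{s'}$. By Fekete's lemma,
\begin{equation}
\label{fekete}
\theta=-\lim_{s\to\infty}\frac{\ln l_s}{s}\ \text{ exists},\qquad l_s\leq\frac2{J^2}\e^{-\theta s}.
\end{equation}

To bound $\theta$ from above, put $n=\chi/(2\e)$ in Eq.~(\ref{key}). As $V$ grows, strings with $s>n$ must contribute at least $\chi/2$ to the unrestricted sum. Each of their terms is at most $\min[G(x)^2,Q(n)]/G(x)$, and so at most $G(x)^{1/2}Q(n)^{1/4}$. With Eq.~(\ref{decay}),
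\begin{equation}
\chi/2\leq C\xi^dQ(n)^{1/4},
\end{equation}
whence $Q(n)\geq c\chi^{-4d}$. Since $\E s\leq B<\infty$, we also have $Q(n)=\sum_{s\geq n}sl_s$. If $\theta n\geq1$, Eq.~(\ref{fekete}) bounds this by $Cn^2\e^{-\theta n}$. In either case $\theta n\leq C\ln\chi$.

A first lower bound follows from Eq.~(\ref{exptwo}) with $\Lambda=V$, $a=\chi$, $b=B$, and $h=1/(4\chi B)$. It gives $\E\exp[s/(8\chi B)]\leq2$, and hence $\theta\geq1/(8\chi B)$.

A second one is needed when $B$ diverges strongly. Tile the lattice with cubic cells of side $L=\lceil(d+1)\xi\ln\xi\rceil$. At most $\e^{\kappa N}$ connected sets of $N$ cells contain a given cell, with $\kappa$ depending only on $d$.

Suppose $\cC$ meets at least $N$ cells. It then meets every cell of one such set containing $o$. In that set, fix $2j$ cells whose cell coordinates agree modulo two, with $j=\lfloor N/2^{d+1}\rfloor$. Let $A$ consist of one site from each. By Eq.~(\ref{decay}), the correlations of a site of $A$ with all the others add up to at most $C\e^{-L/\xi}$. Newman's inequality then gives $\langle\phi_A\rangle\leq(C\e^{-L/\xi})^j$. By Eq.~(\ref{even}), $A$ lies on one string with probability at most $\langle\phi_A\rangle^2$. Summing over all choices,
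\begin{align}
\label{cells}
\Pp(\cC\text{ meets}\geq N\text{ cells})&\leq\e^{\kappa N}\big(CL^d\e^{-L/\xi}\big)^{2j}\nonumber\\
&\leq C\e^{-N},
\end{align}
because $L^d\e^{-L/\xi}\to0$ at $T_{\rm c}$.

Otherwise $\cC$ lies inside the union $\Lambda$ of one such set of cells. By Eq.~(\ref{expone}), this happens together with $s\geq n$ with probability at most
\begin{equation}
2\exp(\kappa N-hn+h^2BL^dN).
\end{equation}
Choose $1/h=2\max(\chi,\sqrt{BL^d})$ and $N=\lceil hn/(2\kappa+1)\rceil$. Both this expression and Eq.~(\ref{cells}) are then at most $C\e^{-chn}$, so that $\theta\geq ch$.

Altogether, with no scaling assumption,
\begin{equation}
\label{tension}
\max\Big[\frac1{8\chi B},\ \frac{c}{\chi+\sqrt{B(\xi\ln\xi)^d}}\Big]
\leq\theta\leq\frac{C\ln\chi}{\chi}.
\end{equation}

\section{Ising Loop Gases}
\label{sec:models}
We now insert what is known about $G$ in specific models. The exponents are listed in Table~\ref{table}.

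\begin{table}
\begin{tabular}{l|ccc}
\hline\hline
Model & $d/(\tau-1)$ & $\tau$ & $\sigma$\\
\hline
Nearest neighbor, $d=2$ & $7/4$ & $15/7$ & $4/7$\\
Nearest neighbor, $d=3$ & $2-\eta$ & $\frac{5-\eta}{2-\eta}$ & $1/\gamma$\\
Nearest neighbor, $d\geq4$ & $2$ & $1+d/2$ & $1$\\
Long range, $0<D<1$ & $D$ & $1+d/D$ & \\
\hline\hline
\end{tabular}
\caption{Exponents of the superposed strings. In $d=3$, the first two entries assume that $\eta$ exists, and the last also assumes Fisher's law. The other rows are unconditional.\label{table}}
\end{table}

On the square lattice, $G(x)\asymp|x|^{-1/4}$ at $T_{\rm c}$, while $\chi\asymp\xi^{7/4}\asymp(T-T_{\rm c})^{-7/4}$ above it \cite{Wu}. Equation~(\ref{tail}) gives $Q(n)\asymp n^{-1/7}$, as one expects from the scaling limit \cite{DLQ}. Since $G$ is bounded both by its critical value and by Eq.~(\ref{decay}), we have $B\leq C(\xi\ln\xi)^{3/2}$. The two sides of Eq.~(\ref{tension}) then agree up to logarithms. The values $\tau=15/7$, $\sigma=4/7$, and $D=7/4$ are exactly those assigned to the Ising model in Ref.~\cite{Schakel}.

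On the cubic lattice at $T_{\rm c}$, let $g_0(R)=G(R{\bf e}_1)$. We use three results, all stated in Ref.~\cite{LMX}. The first is that $g_0$ is nonincreasing, with $g_0(\|x\|_1)\leq G(x)\leq g_0(|x|)$ \cite{MMS}. The second is the sliding-scale infrared bound \cite{ADC}: the sums $\chi_R=\sum_{|x|\leq R}G(x)$ obey $\chi_R/R^2\leq C\chi_r/r^2$ for $1\leq r\leq R$. The third is Huang's recent bound \cite{Huang},
\begin{equation}
\label{UB}
\sum_{|x|\leq R}G(x)^2\leq CR^3g_0(R)^2.
\end{equation}

The left side of Eq.~(\ref{UB}) is at least $cr^3g_0(r)^2$ for $r\leq R$. This is the lower bound in Eq.~(\ref{regular}) with $q=3/2<2d/3$. It follows that $G(x)\asymp g_0(|x|)$ and $\chi_R\asymp R^3g_0(R)$. The infrared bound then supplies $p=1$. Equation~(\ref{tail}) therefore applies, with $g$ a constant multiple of $g_0$, and gives
\begin{equation}
\label{three}
Q\big(R^3G(R{\bf e}_1)\big)\asymp G(R{\bf e}_1),\qquad R=1,2,\dots
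\end{equation}
No exponent has been assumed here. In particular, $\tau$ exists in three dimensions if and only if $\eta$ does.

For the tension in $d=3$, Eq.~(\ref{tension}) always gives $\theta\leq\chi^{-1+o(1)}$. If $\eta$ exists, then $\eta\leq1/2$ \cite{DP}, so $B\leq\xi^{1-2\eta+o(1)}$. The square root in Eq.~(\ref{tension}) is then at most $\xi^{2-\eta+o(1)}$. Fisher's law, $\chi=\xi^{2-\eta+o(1)}$, thus implies $\theta=\chi^{-1+o(1)}$. We have not been able to remove this last assumption.

For $d\geq4$, the infrared bound \cite{FSS} gives $G(x)\leq C|x|^{2-d}$. At $T_{\rm c}$ the reverse inequality holds for $d\geq5$, and up to a factor $1/\ln|x|$ for $d=4$ \cite{DP}. Hence $\tau=1+d/2$. Moreover, $B$ is bounded for $d\geq5$ and is at most $C\ln\chi$ for $d=4$. The product $\theta\chi$ is therefore bounded from both sides up to one logarithm. As $\gamma=1$ \cite{Aizenman,AG}, we obtain $\sigma=1$.

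Finally, reflection-positive couplings $J_{0x}\asymp|x|^{-d-D}$ with $0<D<1$ have $G(x)\asymp|x|^{D-d}$ at $T_{\rm c}$ \cite{Panis}. Their strings have $\tau=1+d/D$, like the ideal Bose gas with spectrum $k^D$.

Once the first line of Eq.~(\ref{six}) holds, the second line no longer refers to strings. Its first entry is Fisher's law. Given that law, the other two are the hyperscaling laws $2\beta=\nu(d-2+\eta)$ and $2-\alpha=d\nu$. These are not proved here. They are known in $d=2$, where all six relations consequently hold, and they fail for $d>4$.

\section{Conclusions}
\label{sec:concl}
Closed strings do determine the anomalous dimension of an Ising ferromagnet, provided two independent loop configurations are superposed first. The reason is Eq.~(\ref{riccati}). Weighting these strings by their size acts on the correlation matrix as a chemical potential acts in an ideal Bose gas, up to a term of definite sign. This gave the two-sided comparison (\ref{sandwich}), the Fisher exponent (\ref{tau}) in every dimension, and, with the bounds from coupled layers, the tension (\ref{tension}). No open-string exponent enters.

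The results leave the analysis of single worldlines \cite{PS,JNS} intact, and they make no statement about vortex loops or continuous symmetries. The doubled XY model has loops whose connectivity is also governed by the squared correlation function \cite{EL}. Extending the present method to them would require a substitute for Eq.~(\ref{factor}).

\begin{thebibliography}{99}
\bibitem{Huang} We quote this bound from Ref.~\cite{LMX}, where it is labeled (UB) and credited to Theorem 5.1 of the work cited as [Hua2]. We know that work, which uses capacity estimates for random currents, only through this account. The bound enters the present paper only in Eq.~(\ref{three}) and the remark following it.
\end{thebibliography}

\end{document}
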